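\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}

\title[Stability of singular Navier-Stokes flows]{Stability of singular Navier-Stokes flows: an elementary proof in every domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw and Palmer proved that time-dependent Navier-Stokes flows which are small in $L^{3,\infty}$ are asymptotically stable under all finite-energy perturbations, provided the domain is admissible. We give a one-page proof which works in every domain. It consists of integrating the equation from time $0$ to time $t$ and pairing the result with the perturbation at time $t$. Only the H\"older and Sobolev inequalities are needed; there is no semigroup, Fourier transform or regularity theory. The same argument proves their theorem on Type II.5 line singularities, without axisymmetry or a generalized energy inequality, and extends it to the half-space.
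\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec::Introduction}

Let $\Omega\subseteq\R^3$ be a domain, that is, an open connected set, and consider the Navier-Stokes system
\begin{equation}
    \tag{NS}\label{ns}
    \partial_t w-\Delta w+\nabla\cdot(w\otimes w)+\nabla p=f,
    \qquad \nabla\cdot w=0
    \qquad\text{in }\Omega\times(0,\infty).
\end{equation}
A solution $V$ is globally asymptotically stable in $L^2$ if finite-energy disturbances of $V$, however large, die out as $t\to\infty$. The flows of interest here may be singular and may depend on time. Landau's jets, which lie in $L^{3,\infty}$ but not in $L^3$, are the model case. Bradshaw and Palmer \cite{BP} describe many others and prove three stability theorems by three different methods. The purpose of this note is to derive all three from one elementary observation.

\bigskip
\noindent\textbf{The perturbed equations.}
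If $w$ and $V$ solve \eqref{ns} with the same force and boundary values, then $u=w-V$ satisfies
\begin{equation}
    \tag{PNS}\label{pns}
    \left\{\begin{aligned}
        &\partial_t u-\Delta u+\nabla\cdot(u\otimes u+u\otimes V+V\otimes u)+\nabla\pi=0,\\
        &\nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,\qquad u|_{t=0}=u_0.
    \end{aligned}\right.
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and put
\[
    b(f,g,h)=\int_\Omega (f\cdot\nabla)g\cdot h\,dx .
\]
As in \cite{BP}, the spaces $L^2_\sigma$ and $H^1_{0,\sigma}$ are the closures, in $L^2$ and $H^1$, of the set $C^\infty_{c,\sigma}(\Omega)$ of divergence-free test fields.

\begin{definition}
    \label{def::WeakSolution}
    A \textbf{weak solution} of \eqref{pns} is a field $u$ with the following properties.
    \begin{enumerate}
        \item[(i)] The map $u:[0,\infty)\to L^2_\sigma$ is weakly continuous, $u(0)=u_0$, and $u\in L^2(0,T;H^1_{0,\sigma})$ for all $T<\infty$.
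        \item[(ii)] For all $\varphi\in C^\infty_{c,\sigma}(\Omega)$ and $t>0$,
        \begin{equation}
            \label{eq::Weak}
            (u(t)-u_0,\varphi)=\int_0^t\big[-(\nabla u,\nabla\varphi)+b(u,\varphi,u)+b(u,\varphi,V)+b(V,\varphi,u)\big]\,d\tau .
        \end{equation}
        \item[(iii)] For $s=0$ and almost every $s>0$, and for all $t\geq s$,
        \begin{equation}
            \label{eq::Energy}
            \|u(t)\|^2+2\int_s^t\|\nabla u\|^2\,d\tau\leq\|u(s)\|^2+2\int_s^t\big[b(u,u,V)+b(V,u,u)\big]\,d\tau .
        \end{equation}
    \end{enumerate}
\end{definition}

Every global weak solution in the sense of \cite[Definition 1.1]{BP} has these properties. To get (ii), take a time-independent test function there and use $b(u,u,\varphi)=-b(u,\varphi,u)$. In (ii) and (iii) we have written out the pairing of $\nabla\cdot(V\otimes u)$ with a field $g$ as $-b(V,g,u)$.

\bigskip
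\noindent\textbf{Stability results.}
The main result is the following.

\begin{theorem}[Asymptotic stability in every domain]
    \label{mainthm1}
    There is an absolute constant $\epsilon_*>0$ with the following property. Let $\Omega\subseteq\R^3$ be any domain and let
    \[
        \|V\|_{L^\infty(0,\infty;L^{3,\infty}(\Omega))}<\epsilon_* .
    \]
    Then every weak solution of \eqref{pns} satisfies $\lim_{t\to\infty}\|u(t)\|=0$.
\end{theorem}

This contains \cite[Theorem 1.6]{BP}, where $\Omega$ must be \emph{admissible}: its Stokes semigroup has to obey Yamazaki's Lorentz space estimate \cite{Yamazaki}, and a duality relation between solenoidal Lorentz spaces has to hold. It also contains \cite[Theorem 1.3]{BP}, where $\Omega$ is arbitrary but $V$ is stationary. The case of a general domain together with a time-dependent $V$ was left open in \cite{BP}.

Smallness of $V$ is needed only to pass from \eqref{eq::Energy} to the inequality
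\begin{equation}
    \tag{E}\label{E}
    \|u(t)\|^2+\int_s^t\|\nabla u\|^2\,d\tau\leq\|u(s)\|^2
    \qquad\text{for $s=0$ and a.e.\ $s>0$, and all $t\geq s$.}
\end{equation}
The remaining stability theorem of \cite{BP} concerns flows which are too singular on a line to belong to $L^{3,\infty}$, and it takes \eqref{E} as a hypothesis. Our argument applies there too. Write $x_h=(x_1,x_2)$.

\begin{theorem}[Asymptotic stability for line singularities]
    \label{mainthm2}
    Let $\Omega=\R^3$ or $\Omega=\R^3_+=\{x_3>0\}$, and let $V$ be measurable with $|V(x,t)|\leq M|x_h|^{-1}$ for some $M<\infty$. If $u$ satisfies \textup{(i)}, \textup{(ii)} and \eqref{E}, then $\lim_{t\to\infty}\|u(t)\|=0$.
\end{theorem}

This contains \cite[Theorem 1.5]{BP}, which assumes in addition that $\Omega=\R^3$, that $V$ is a Type II.5 solution, and that $u$ is axisymmetric and obeys a generalized energy inequality; see Remark \ref{rem::TypeII.5}. Like the results they contain, our theorems are statements about a given weak solution. We do not address existence, and in particular we do not determine for which line singularities \eqref{E} can be achieved.

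\bigskip
\noindent\textbf{Discussion of the approach and of earlier work.}
The proof compares two rates. Since $\nabla u$ is square integrable in space-time, \eqref{eq::Weak} gives
\[
    |(u(t)-u_0,\varphi)|\leq K\sqrt t\,\|\nabla\varphi\|\qquad(t\geq1).
\]
For the same reason, $\sqrt t\,\|\nabla u(t)\|\to0$ along a sequence of times. Taking $\varphi=u(t)$ shows that $\|u(t)\|^2-(u_0,u(t))\to0$ along this sequence, on which $u(t)$ also tends weakly to zero.

For $V=0$, decay of the energy was asked for by Leray \cite{Leray} and proved by Kato \cite{Kato} and Masuda \cite{Masuda}. Masuda's proof, which uses the Stokes operator, covers general domains. Karch and Pilarczyk \cite{KP} treated small Landau solutions through the analytic semigroup of the linearized problem, and this method is followed in \cite{DWZ} and \cite[Section 4]{BP}. For time-dependent $V$ on $\R^3$, Karch, Pilarczyk and Schonbek \cite{KPS} combined Fourier splitting \cite{Schonbek} with a generalized energy inequality, as does \cite[Section 5]{BP}. Hishida and Schonbek \cite{HS} reached all weak solutions with the strong energy inequality on $\R^3$ by constructing the linearized evolution operator and its adjoint. The proof in \cite[Section 6]{BP}, which is the closest result to Theorem \ref{mainthm1}, rests on small-data global well-posedness in $L^{3,\infty}$, weak-strong uniqueness, and a time-averaged Duhamel formula.

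Each of these arguments compares $u$ with the solution of a linear evolution problem. Ours solves no auxiliary problem, which is why the geometry of $\Omega$ plays no role in Theorem \ref{mainthm1}. On the other hand, we do not obtain the algebraic rates which \cite{KP,HS} provide for more localized data.

The individual ingredients are not new. The use of the strong energy inequality to pass from a sequence of times to the full limit goes back to \cite{Kato,Masuda}. The smallness of $\sqrt t\,\|\nabla u(t)\|$ is exploited for $V=0$ on $\R^3$ by Sch\"utz, Zingano and Zingano \cite{SZZ}, together with eventual regularity and Duhamel's formula; see also \cite{RSZZ}. Pairing a time-integrated equation with values of the solution at fixed times is a standard way to estimate time translates in compactness proofs, as in Alt and Luckhaus \cite{AL}. We are not aware of an earlier use of that device to prove these decay results.

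\bigskip
\noindent\textbf{Organization.}
Section \ref{sec::Preliminaries} recalls two classical weighted inequalities, one for each theorem. Theorem \ref{mainthm1} is proved in Section \ref{sec::WeakL3} and Theorem \ref{mainthm2} in Section \ref{sec::Line}.

\section{Preliminaries}
\label{sec::Preliminaries}

Elements of $H^1_0(\Omega)$ are extended by zero to $\R^3$. They therefore satisfy the Sobolev inequality $\|f\|_{L^6}\leq S\|\nabla f\|$ with the constant $S$ of $\R^3$. We write $\nabla_h=(\partial_1,\partial_2)$ and
\[
    \|V\|_{L^{3,\infty}}=\sup_{\lambda>0}\lambda\,\big|\{x\in\Omega:|V(x)|\geq\lambda\}\big|^{1/3}.
\]
Part (a) of the next lemma is usually quoted as a consequence of the H\"older and Sobolev inequalities in Lorentz spaces, and it is the starting point of \cite{HS,BP} as well. To keep the note self-contained, we recall how it follows from the ordinary Sobolev inequality by Maz'ya's truncation method \cite{Mazya}. Part (b) is a Hardy-type inequality which is used only in Section \ref{sec::Line}.

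\begin{lemma}
    \label{lem::Weighted}
    Let $f\in H^1_0(\Omega)$ be scalar, vector or matrix valued. Then
    \begin{enumerate}
        \item[(a)] $\big\|\,|V|\,|f|\,\big\|\leq 7S\,\|V\|_{L^{3,\infty}}\|\nabla f\|$ for every $V\in L^{3,\infty}(\Omega)$;
        \item[(b)] $\displaystyle\int_\Omega\frac{|f|^2}{|x_h|}\,dx\leq2\,\|f\|\,\|\nabla_hf\|$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Let $N=\|V\|_{L^{3,\infty}}$ and $E_k=\{2^k<|f|\leq2^{k+1}\}$ for $k\in\mathbb Z$. Then
    \[
        \int_{E_k}|V|^2\,dx\leq\int_0^\infty2\lambda\min\{|E_k|,N^3\lambda^{-3}\}\,d\lambda=3N^2|E_k|^{1/3}.
    \]
    The function $\min\{(|f|-2^{k-1})_+,2^{k-1}\}$ equals $2^{k-1}$ on $E_k$, and its gradient is bounded by $|\nabla f|\mathbf 1_{E_{k-1}}$. Sobolev's inequality gives $4^{k-1}|E_k|^{1/3}\leq S^2\int_{E_{k-1}}|\nabla f|^2\,dx$. Hence
    \[
        \int_\Omega|V|^2|f|^2\,dx\leq 3N^2\sum_k4^{k+1}|E_k|^{1/3}\leq48S^2N^2\|\nabla f\|^2 .
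    \]

    (b) Let $f\in C_c^\infty$ and use cylindrical coordinates with $\rho=|x_h|$. Integration by parts gives $\int_0^\infty|f|^2\,d\rho=-2\int_0^\infty (f\cdot\partial_\rho f)\,\rho\,d\rho$. Integrate in the angle and in $x_3$, and apply Cauchy-Schwarz. The general case follows by density and Fatou's lemma.
\end{proof}

\section{Asymptotic stability for flows in weak-\texorpdfstring{$L^3$}{L3}}
\label{sec::WeakL3}

Throughout this section $\Omega$ is an arbitrary domain. We begin with the observation behind both theorems.

\begin{lemma}
    \label{lem::Decay}
    Let $u$ satisfy \textup{(i)} and \eqref{E}. Suppose there is a constant $K$ such that
    \begin{equation}
        \label{eq::SqrtBound}
        |(u(t)-u_0,\varphi)|\leq K\sqrt t\,\|\nabla\varphi\|
        \qquad\text{for all $t\geq1$ and $\varphi\in C^\infty_{c,\sigma}(\Omega)$.}
    \end{equation}
    Then $\|u(t)\|\to0$ as $t\to\infty$.
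\end{lemma}

\begin{proof}
    By density, \eqref{eq::SqrtBound} holds for all $\varphi\in H^1_{0,\sigma}$. For almost every $s\geq1$ we have $u(s)\in H^1_{0,\sigma}$ and \eqref{E} holds with initial time $s$. Among these times we can choose $s_k\to\infty$ with
    \[
        s_k\|\nabla u(s_k)\|^2\to0,
    \]
    because $\|\nabla u(s)\|^2$ is integrable on $(1,\infty)$ by \eqref{E}, while $1/s$ is not. Fix $\psi\in C_c^\infty(\Omega;\R^3)$. Using \eqref{eq::SqrtBound} with $t=s_k$ and $\varphi=u(s_k)$, Sobolev's inequality, and $\|u(s_k)\|\leq\|u_0\|$, we find
    \begin{align*}
        \|u(s_k)\|^2
        &=(u(s_k)-u_0,u(s_k))+(\psi,u(s_k))+(u_0-\psi,u(s_k))\\
        &\leq\big(K\sqrt{s_k}+S\|\psi\|_{L^{6/5}}\big)\|\nabla u(s_k)\|+\|u_0-\psi\|\,\|u_0\| .
    \end{align*}
    The first term in the last line tends to zero, and the second can be made arbitrarily small by the choice of $\psi$. So $\|u(s_k)\|\to0$. Finally, \eqref{E} gives $\|u(t)\|\leq\|u(s_k)\|$ for all $t\geq s_k$.
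\end{proof}

To verify \eqref{eq::SqrtBound} we use two consequences of \eqref{E}. First, by H\"older's inequality in time,
\begin{equation}
    \label{eq::HolderTime}
    \int_0^t\|\nabla u\|^p\,d\tau\leq t^{1-p/2}\|u_0\|^p\qquad(0<p\leq2).
\end{equation}
Second, $\|u\|_{L^4}^2\leq\|u\|^{1/2}\|u\|_{L^6}^{3/2}\leq S^{3/2}\|u_0\|^{1/2}\|\nabla u\|^{3/2}$. Taking $p=1$ and $p=3/2$ in \eqref{eq::HolderTime} therefore yields
\begin{equation}
    \label{eq::Flux}
    \int_0^t\big(\|\nabla u\|+\|u\|_{L^4}^2\big)\,d\tau
    \leq\|u_0\|\,t^{1/2}+S^{3/2}\|u_0\|^2\,t^{1/4}\leq K_0\sqrt t\qquad(t\geq1),
\end{equation}
where $K_0=\|u_0\|+S^{3/2}\|u_0\|^2$.

\begin{proof}[Proof of Theorem \ref{mainthm1}]
    Let $\epsilon_*=1/(28S)$. By Lemma \ref{lem::Weighted}(a), at almost every time and for every $g\in H^1_{0,\sigma}$,
    \begin{equation}
        \label{eq::VTerms}
        |b(u,g,V)|+|b(V,g,u)|\leq2\,\big\|\,|V|\,|u|\,\big\|\,\|\nabla g\|\leq\tfrac12\|\nabla u\|\,\|\nabla g\| .
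    \end{equation}
    With $g=u$, this turns \eqref{eq::Energy} into \eqref{E}. With $g=\varphi$, it bounds the last two terms of \eqref{eq::Weak}. Since $|b(u,\varphi,u)|\leq\|u\|_{L^4}^2\|\nabla\varphi\|$, we obtain from \eqref{eq::Flux} that, for $t\geq1$,
    \[
        |(u(t)-u_0,\varphi)|\leq\|\nabla\varphi\|\int_0^t\big(\tfrac32\|\nabla u\|+\|u\|_{L^4}^2\big)\,d\tau\leq\tfrac32K_0\sqrt t\,\|\nabla\varphi\| .
    \]
    Lemma \ref{lem::Decay} completes the proof.
\end{proof}

\section{Asymptotic stability for flows with a line singularity}
\label{sec::Line}

When we know only that $|V|\leq M|x_h|^{-1}$, the product $|V||u|$ need not be square integrable, so \eqref{eq::VTerms} is unavailable. The integrals in \eqref{eq::Weak} still converge absolutely, by Cauchy-Schwarz and Lemma \ref{lem::Weighted}(b). We recover \eqref{eq::SqrtBound} by averaging the test function horizontally over the diffusion length $\sqrt t$.

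\begin{proof}[Proof of Theorem \ref{mainthm2}]
    Fix a non-negative $\eta\in C_c^\infty(\R^2)$ with integral one and support in the unit disc. Below, $C$ denotes constants depending only on $\eta$. Given $t\geq1$ and $\varphi\in C^\infty_{c,\sigma}(\Omega)$, set
    \[
        \tilde\varphi(x)=\int_{\R^2}\eta(y)\,\varphi(x_h-\sqrt t\,y,\,x_3)\,dy .
    \]
    Since $\Omega$ is invariant under horizontal translations, $\tilde\varphi\in C^\infty_{c,\sigma}(\Omega)$. The usual mollifier estimates read
    \begin{equation}
        \label{eq::Mollifier}
        \|\varphi-\tilde\varphi\|\leq\sqrt t\,\|\nabla\varphi\|,\qquad
        \|\nabla\tilde\varphi\|\leq\|\nabla\varphi\|,\qquad
        \|\nabla_h\nabla\tilde\varphi\|\leq Ct^{-1/2}\|\nabla\varphi\| .
    \end{equation}
    Applying Lemma \ref{lem::Weighted}(b) to $u(\tau)$ and to $\nabla\tilde\varphi$, we get for almost every $\tau$
    \begin{align*}
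        |b(u,\tilde\varphi,V)|+|b(V,\tilde\varphi,u)|
        &\leq2M\bigg(\int_\Omega\frac{|u|^2}{|x_h|}\,dx\bigg)^{1/2}\bigg(\int_\Omega\frac{|\nabla\tilde\varphi|^2}{|x_h|}\,dx\bigg)^{1/2}\\
        &\leq CM\|u_0\|^{1/2}\|\nabla u(\tau)\|^{1/2}\,t^{-1/4}\|\nabla\varphi\| .
    \end{align*}
    By \eqref{eq::HolderTime} with $p=1/2$, the integral of this over $0<\tau<t$ is at most $CM\|u_0\|\sqrt t\,\|\nabla\varphi\|$. The other terms of \eqref{eq::Weak} are controlled by \eqref{eq::Flux}, so
    \[
        |(u(t)-u_0,\tilde\varphi)|\leq\big(K_0+CM\|u_0\|\big)\sqrt t\,\|\nabla\varphi\| .
    \]
    The first inequality in \eqref{eq::Mollifier} gives
    \[
        |(u(t)-u_0,\varphi-\tilde\varphi)|\leq2\|u_0\|\sqrt t\,\|\nabla\varphi\| .
    \]
    Adding the last two estimates proves \eqref{eq::SqrtBound}, and Lemma \ref{lem::Decay} applies.
\end{proof}

\begin{remark}
    \label{rem::TypeII.5}
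    We check that Theorem \ref{mainthm2} covers every Type II.5 solution $V$ on $\R^3$. By \cite[Definition 1.4]{BP}, such a field is $(-1)$-homogeneous and locally bounded off the $x_3$-axis, and all of its components at $(x_h,\pm1)$ are $O(|x_h|^{-1})$ as $x_h\to0$. The function $|x_h||V(x)|$ is thus $0$-homogeneous and bounded in a cone $\{0<|x_h|<r|x_3|\}$. It is also bounded on the compact set $\{1\leq|x|\leq2,\ |x_h|\geq r|x_3|\}$, which misses the axis, and so by homogeneity it is bounded outside the cone. Hence $|V(x)|\leq M|x_h|^{-1}$ for some $M$.
\end{remark}

\end{document}
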